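\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}

\title{Concavity and Positivity for Chenevier's Critical Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Xu's theorem, conjectured by Chenevier, that
the critical vectors attached to the weight $(\arcsin x)/x$ have strictly positive
coordinates. In the angular variable the weight is concave, so two integrations by parts
show that its Toeplitz moment matrix is negative off the diagonal. A sign argument going
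back to Stieltjes then gives the theorem directly from the orthogonality relations.
The same argument recovers the negativity of the Verblunsky coefficients and applies to
the critical vector of every nonnegative function in Chenevier's class.
\end{abstract}

\section{Introduction}

In his automorphic version of the Hermite--Minkowski theorem, Chenevier studies a family
of quadratic forms indexed by a function $H$ and a degree $n$. Each has a distinguished
critical vector $v_n^H\in\R^{n+1}$. The unconditional part of his theorem uses
$H_\infty(t)=2e^{-t}/(1+e^{-t})$, and in this case the vector has the following
description \cite[Section 2.14]{Chenevier2020}. Let $P_n$ be the orthogonal polynomial
of degree $n$ for the weight $(\arcsin x)/x$ on $(-1,1)$, scaled so that $P_n(1)=1$.
The coordinates of $v_n=v_n^{H_\infty}$ are the coefficients in
\begin{equation}\label{eq:v-def}
 P_n(\cos\theta)=\sum_{k=0}^n v_{n,k}e^{i(2k-n)\theta}.
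\end{equation}
The following statement was conjectured by Chenevier
\cite[Sections 2.14 and 6.4]{Chenevier2020} and proved by Xu
\cite[Theorem 1.1]{Xu2026}.

\begin{theorem}[Strict positivity]\label{thm:main}
In each degree $n\geq0$, the numbers $v_{n,0},\ldots,v_{n,n}$ are all strictly positive.
\end{theorem}

Our proof has two steps. The substitution $x=\cos\theta$ turns the weight into a concave
function, which makes the off-diagonal entries of its moment matrix negative.
The orthogonality relations then show that the nonpositive coordinates of $v_n/v_{n,0}$,
if there were any, would form a nonzero vector of nonpositive squared norm.

Xu's proof, the only earlier one we know, computes the moment generating function of the
weight and the Carath\'eodory and Schur functions of its circle lift. It continues with
a positive-kernel representation, an induction along the Schur algorithm, the
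identification of Schur parameters with Verblunsky coefficients, a second induction
along the Szeg\H{o} recurrence, and the Delsarte--Genin transformation. None of these is
needed here. We work in one fixed degree, evaluate no moment, and use only calculus and
the definition of $P_n$.

The ingredients have clear antecedents. The negativity of the moments is due to Xu
\cite[Section 2]{Xu2026}, who obtains it from the Carath\'eodory function and identifies
it in \cite[Remark 2.5]{Xu2026} as the hypothesis behind the Schur signs. That convexity
controls the sign of a cosine integral is classical, and underlies P\'olya's criterion
\cite{Polya1949}. Our matrix lemma is a variant of a proposition of Stieltjes
\cite[Section 1]{Stieltjes1887}. The idea of applying such matrices to orthogonal
expansions is Wilson's \cite{Wilson1970}: he obtained nonnegative connection coefficients
from a Gram matrix with nonpositive off-diagonal entries. Our contribution is the
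observation that concavity places Chenevier's weight in Wilson's setting, with strict
inequalities throughout. Both lemmas are proved below.

The matrix lemma can also be applied to Chenevier's original definition of $v_n^H$,
without orthogonal polynomials. This gives positivity for all nonnegative $H$ in his
class (Theorem~\ref{thm:general}). That statement is essentially a special case of a
theorem of Alfonsi, Schied and Slynko on optimal trading with a convex decreasing kernel
\cite[Theorem 1]{ASS2012}, so it should not be regarded as new. We include it because
its proof takes only a few more lines.

Section~\ref{sec:positivity} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:further}, on which that proof does not depend, treats the Verblunsky
coefficients and general $H$. The asymptotic theorems and the Hausdorff density in
\cite{Xu2026} are separate results and are not revisited. Vectors and matrices are
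indexed by $0,\ldots,n$, and $T_m$ is the Chebyshev polynomial defined by
$T_m(\cos\theta)=\cos(m\theta)$.

\section{Concavity and strict positivity}\label{sec:positivity}

Since $\arcsin(\cos\theta)=\pi/2-\theta$ on $[0,\pi]$, every polynomial $f$ satisfies
\begin{equation}\label{eq:W}
 \int_{-1}^1 f(x)\frac{\arcsin x}{x}\dd x=\int_0^\pi f(\cos\theta)W(\theta)\dd\theta,
 \qquad W(\theta)=\Bigl(\frac\pi2-\theta\Bigr)\tan\theta.
\end{equation}
With $\varphi=\pi/2-\theta$ we have $W=\varphi\cot\varphi$. The singularity at
$\varphi=0$ is removable, so $W$ is smooth on $[0,\pi]$ and positive on $(0,\pi)$. Put
\[
 m_j=\int_0^\pi\cos(2j\theta)W(\theta)\dd\theta\quad(j\in\Z),\qquad
 M_n=(m_{k-\ell})_{0\leq k,\ell\leq n}.
\]
The symmetric matrix $M_n$ is positive definite, because
\[
 y^{\mathsf T}M_ny=\int_0^\pi\Bigl|\sum_{k=0}^n y_ke^{2ik\theta}\Bigr|^2W(\theta)\dd\theta>0
 \qquad(0\neq y\in\R^{n+1}).
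\]

\begin{lemma}[Negative moments]\label{lem:moments}
One has $m_j<0$ whenever $j\neq0$.
\end{lemma}
\begin{proof}
For $0<|\varphi|<\pi/2$, the inequality $|\varphi|<|\tan\varphi|$ gives
\[
 W''(\theta)=\frac{2(\varphi\cot\varphi-1)}{\sin^2\varphi}<0.
\]
The function $\sin^2(j\theta)$ and its derivative vanish at $0$ and $\pi$, and its second
derivative is $2j^2\cos(2j\theta)$. Integrating by parts twice, we obtain
\[
 2j^2m_j=\int_0^\pi\sin^2(j\theta)\,W''(\theta)\dd\theta<0.\qedhere
\]
\end{proof}

\begin{lemma}[Stieltjes sign lemma]\label{lem:sign}
Let $M$ be a real symmetric positive definite matrix whose off-diagonal entries are
strictly negative. Let $u$ be a real vector with at least one strictly positive
coordinate, and suppose that for each $\ell$ either $u_\ell>0$ or $(Mu)_\ell=0$.
Then every coordinate of $u$ is strictly positive.
\end{lemma}
\begin{proof}
Let $S=\{\ell:u_\ell\leq0\}$, and let $y$ equal $u$ on $S$ and zero elsewhere.
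For $\ell\in S$ we have $(Mu)_\ell=0$, and hence
\begin{equation}\label{eq:My}
 (My)_\ell=-\sum_{k\notin S}M_{\ell k}u_k>0,
\end{equation}
the sum being nonempty. Thus $y^{\mathsf T}My=\sum_{\ell\in S}u_\ell(My)_\ell\leq0$,
which forces $y=0$. Then \eqref{eq:My} cannot hold for any $\ell$, so $S$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weight is even, so $P_n$ has the parity of $n$. Substituting
$\cos\theta=(e^{i\theta}+e^{-i\theta})/2$ gives \eqref{eq:v-def} with real coefficients,
and $v_{n,0}=v_{n,n}$ is $2^{-n}$ times the leading coefficient of $P_n$.
This number is nonzero, so we may put $u=v_n/v_{n,0}$. Then $u_0=u_n=1$.

For $0<\ell<n$, the polynomial $T_{|n-2\ell|}$ has degree less than $n$ and is orthogonal
to $P_n$. Multiply \eqref{eq:v-def} by $e^{i(n-2\ell)\theta}W(\theta)$, take real parts,
and integrate. By \eqref{eq:W},
\[
 \sum_{k=0}^n m_{k-\ell}\,v_{n,k}
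 =\int_0^\pi P_n(\cos\theta)\cos\bigl((n-2\ell)\theta\bigr)W(\theta)\dd\theta=0.
\]
Thus $(M_nu)_\ell=0$ for $0<\ell<n$. By Lemmas~\ref{lem:moments} and~\ref{lem:sign},
every $u_k$ is strictly positive. Finally, $1=P_n(1)=v_{n,0}\sum_ku_k$ shows that
$v_{n,0}>0$, and so $v_{n,k}=v_{n,0}u_k>0$ for all $k$.
\end{proof}

Pairing the indices $k$ and $n-k$ in \eqref{eq:v-def} gives an equivalent statement:
each of $T_n,T_{n-2},T_{n-4},\ldots$ occurs in $P_n$ with a strictly positive coefficient.

\begin{remark}
The proof works unchanged for any positive even weight $w$ on $(-1,1)$ such that
$W(\theta)=w(\cos\theta)\sin\theta$ extends to a $C^2$ function on $[0,\pi]$ with $W''<0$
almost everywhere. The Legendre weight is the case $W(\theta)=\sin\theta$.
\end{remark}

\section{Verblunsky coefficients and general critical vectors}\label{sec:further}

The circle measure $\sigma$ of \cite{Xu2026} is the image of $W(\theta)\dd\theta/m_0$
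under $\theta\mapsto e^{2i\theta}$. Since $W(\pi-\theta)=W(\theta)$, its moments are the
real numbers $m_j/m_0$. Its monic orthogonal polynomials $\Phi_n$ therefore have real
coefficients, and its Verblunsky coefficients are $\alpha_{n-1}=-\Phi_n(0)$ for $n\geq1$.
Their sign, found in \cite[Theorem 2.4]{Xu2026}, follows from the same two lemmas.

\begin{corollary}[Verblunsky signs]
All $n+1$ coefficients of $\Phi_n$ are strictly positive. Hence $\alpha_j<0$ for all
$j\geq0$.
\end{corollary}
\begin{proof}
Write $\Phi_n(z)=\sum_{k=0}^nu_kz^k$. Then $u_n=1$, and orthogonality to $z^\ell$ says
that $(M_nu)_\ell=0$ for $0\leq\ell<n$. Apply Lemmas~\ref{lem:moments}
and~\ref{lem:sign}.
\end{proof}

We now recall the general definition of the critical vector. Let $H\geq0$ be integrable
on $[0,\infty)$, with positive integral and with $(H(t)-H(0))/t$ bounded near zero. Put
\[
 \psi_H(s)=\int_0^\infty\left(H(0)\frac{e^{-t}}t-H(t)\frac{e^{-st}}{1-e^{-t}}\right)\dd t,
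 \qquad s\geq0.
\]
By \cite[Proposition 2.2 and Section 2.5]{Chenevier2020}, there is exactly one
$x\in\R^{n+1}$ such that
\begin{equation}\label{eq:critical}
 \sum_{k=0}^nx_k=1,\qquad
 \sum_{k=0}^n\psi_H(|k-\ell|)\,x_k\ \text{ is independent of }\ell\in\{0,\ldots,n\}.
\end{equation}
This vector is $v_n^H$.

\begin{theorem}[General critical vectors]\label{thm:general}
For every such $H$ and every $n\geq0$, all coordinates of $v_n^H$ are strictly positive.
\end{theorem}
\begin{proof}
We may assume $n\geq1$. The differences
\[
 b_j=\psi_H(j+1)-\psi_H(j)=\int_0^\infty H(t)e^{-jt}\dd t\qquad(j\geq0)
\]
are positive and strictly decreasing. Hence the second differences
$\mu_j=\psi_H(|j+1|)-2\psi_H(|j|)+\psi_H(|j-1|)$ satisfy $\mu_0=2b_0$ and
$\mu_{\pm j}=b_j-b_{j-1}<0$ for $j\geq1$.
Let $M=(\mu_{k-\ell})_{0\leq k,\ell\leq n}$. The sum of row $\ell$ telescopes to
$b_\ell+b_{n-\ell}$, so
\[
 y^{\mathsf T}My=\sum_{\ell=0}^n(b_\ell+b_{n-\ell})y_\ell^2
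 -\sum_{k<\ell}\mu_{k-\ell}(y_k-y_\ell)^2>0\qquad(y\neq0).
\]
Thus $M$ satisfies the hypotheses of Lemma~\ref{lem:sign}.

Put $x=v_n^H$. Taking second differences in $\ell$ in \eqref{eq:critical} gives
$(Mx)_\ell=0$ for $0<\ell<n$. Reversing the coordinates preserves \eqref{eq:critical},
so $x_0=x_n$ by uniqueness. This common value is nonzero, since otherwise
$x^{\mathsf T}Mx=0$ with $x\neq0$. Lemma~\ref{lem:sign} now shows that $x/x_0$ has
strictly positive coordinates, and $\sum_kx_k=1$ gives $x_0>0$.
\end{proof}

\section*{Statements and Declarations}

\noindent\textbf{Data availability.}
No data or numerical computations enter the proofs.

\medskip
\noindent\textbf{Use of generative AI.}
This note was written by an AI model, Claude (Anthropic).

\end{document}
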